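\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\qedsymbol}{QED}
\newcommand{\Cf}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\rs}{\mathord{\restriction}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}
\title[Generalised stationarity outside $L$]{Generalised Stationarity outside $L$:\\ Downward Absoluteness and Consistency Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

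\begin{abstract}
Brickhill and Welch proved that in $L$ a regular cardinal which is not $\Pi^1_\gamma$-indescribable fails to reflect $\gamma$-stationary sets. We ask what remains of this in ZFC: must a regular $\gamma$-reflecting cardinal be $\Pi^1_\gamma$-indescribable in $L$?

The answer is yes, with no hypothesis on the $\gamma$-club filters, when $\gamma$ is the successor of a limit ordinal or a multiple of $\omega^2$. It is no when $2\le\gamma\le\omega$, and there we find the exact consistency strength. An $(n+1)$-reflecting cardinal is equiconsistent with a weakly compact cardinal of order $1,\omega,\omega^\omega,\dots$ for $n=0,1,2,\dots$, and an $\omega$-reflecting cardinal is equiconsistent with a $\Pi^1_2$-indescribable. The $1$-club filter can be an ultrafilter.
\end{abstract}
\maketitle

\section{Introduction}

The starting point of this paper is the main theorem of Brickhill and Welch \cite[Theorem 3.24]{BW}. They construct generalised $\Box$-sequences in $L$, and deduce that there a regular cardinal is $\gamma$-reflecting only if it is $\Pi^1_\gamma$-indescribable. The case $\gamma=1$ is Jensen's \cite{Je}. The characterisation is also in Bagaria--Magidor--Sakai \cite{BMS} for finite $\gamma$ and in Bagaria \cite{B} for $\gamma<\kappa$. Bagaria and Cody \cite{BC} have recently carried both the $\Box$-sequences and the characterisation to all $\gamma<\kappa^+$. All these results assume $V=L$.

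The statement one would like to have, with that assumption removed, is
\begin{equation}\tag{$*_\gamma$}
\text{every regular $\gamma$-reflecting cardinal is $\Pi^1_\gamma$-indescribable in $L$.}
\end{equation}
Magidor \cite{Ma} proved $(*_1)$. For larger $\gamma$, Brickhill and Welch \cite[Theorem 4.5]{BW} need normality of generalised club filters, both at the cardinal and at many points below it. On the forcing side, reflection of single sets is consistent from less than the corresponding indescribability \cite{MS,BMM}, but in this paper, as in \cite{BW}, reflection is always of pairs. Golshani \cite{Go} analyses the finite levels of this hierarchy in a model obtained from a measurable $\kappa$ with $o(\kappa)\ge\kappa$.

In Sections 2 and 3 we show that reflection at a limit level already makes the filters countably complete, and that countable completeness can replace normality. Put $e_0=1$ and $e_{n+1}=\omega^{e_n}$, so that $\sup_n e_n=\varepsilon_0$. Call $\gamma$-stationarity in $\kappa$ \emph{downward absolute} if every constructible set which is $\gamma$-stationary in $\kappa$ has this property in $L$ too.

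\begin{thmA}
Let $\kappa$ be regular, let $\lambda$ be $0$ or a limit ordinal, and let $n<\omega$.
\begin{enumerate}
\item $(\lambda+2)$-stationarity in $\kappa$ is downward absolute, so $(*_{\lambda+1})$ holds. If $\kappa$ is $(\lambda+1+n)$-reflecting, then in $L$ it is $\Pi^1_{\lambda+1}$-indescribable of order at least $e_n$.
\item If $\kappa$ is $(\lambda+\omega)$-reflecting, then it is $\Pi^1_{\lambda+2}$-indescribable in $L$.
\item If $\gamma$ is a non-zero multiple of $\omega^2$, then $\gamma$- and $(\gamma+1)$-stationarity in $\kappa$ are downward absolute, so $(*_\gamma)$ holds.
\end{enumerate}
\end{thmA}

In Sections 4 and 5 we show that for $\lambda=0$ these bounds are attained.

\begin{thmB}
Assume GCH.
\begin{enumerate}
\item If $\kappa$ is weakly compact of order at least $e_n$, then in a forcing extension $\kappa$ is inaccessible and $(n+1)$-reflecting. If its order is at least $\varepsilon_0$, one extension works for all $n$.
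\item If $\kappa$ is $\Pi^1_2$-indescribable, then in a forcing extension $\kappa$ is inaccessible and $\omega$-reflecting, and its $\gamma$-club filter is normal for every $\gamma\le\omega$.
\end{enumerate}
\end{thmB}

So $(*_\gamma)$ consistently fails for $2\le\gamma\le\omega$, and the whole finite hierarchy is weaker than one $\Pi^1_2$-indescribable. Together the theorems give the exact strength of a $\gamma$-reflecting cardinal for all $\gamma\le\omega$, all successors of limits, and all multiples of $\omega^2$. For the remaining $\gamma$ we do not know whether Theorem A is optimal. We do not treat the diagonal levels $\gamma\ge\kappa$ of \cite{BC}.

Several ideas below are borrowed. The least witnesses and direct limits of Section 3 come from \cite{Ma,BW}; Fernandes \cite{Fe} applies related arguments to amenable $C$-sequences. Restoring reflection by further forcing goes back to Kunen \cite{Ku}, and destroying the stationary sets which would not survive that forcing is a technique found in \cite{Ma,HL}. Shooting $1$-clubs is due to Hellsten \cite{He}, and lottery sums to Hamkins \cite{Ha}. The maximal filters of Section 4 were suggested by the maximal topologies of Beklemishev and Gabelaia \cite{BG}, and the ordinal calculations in Sections 2.3 and 5.1 are of a kind familiar from provability logic \cite{BG,Ic}.

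\subsection{Preliminaries and Notation}

We work in ZFC. $Reg$ is the class of regular uncountable cardinals. A set $S\subseteq\kappa$ is \emph{$\Pi^1_\eta$-indescribable} in $\kappa$ if every $\Pi^1_\eta$ assertion true over $V_\kappa$ reflects to a point of $S$; for infinite $\eta$ see \cite[\S3.3]{BW} or \cite{B}. When $\eta=1$ we say \emph{weakly compact}. The \emph{order} $o_\eta$ is defined by
$$o_\eta(\kappa)\ge\xi\iff\text{for all $\zeta<\xi$, $\{\alpha<\kappa:o_\eta(\alpha)\ge\zeta\}$ is $\Pi^1_\eta$-indescribable in $\kappa$.}$$
If $A$ is weakly compact in $\kappa$, so is the set of $\alpha\in A$ in which $A$ is not weakly compact: consider the least point of $A$ reflecting a given assertion. Hence $\{\alpha<\kappa:o_1(\alpha)=\zeta\}$ is weakly compact whenever $\zeta<o_1(\kappa)$.

\section{Completeness of the $\gamma$-club filters}

\subsection{Definitions and Basic Properties}

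We use the following form of the definition, which \cite[\S2.1]{BW} shows to be equivalent to the original one. In \cite{B} the notion is called $\gamma$-s-stationarity.

\begin{defn}
$S$ is \emph{$\gamma$-stationary} in a limit ordinal $\alpha$ if it is unbounded in $\alpha$ and, for all $\eta<\gamma$ and all $A,B$ which are $\eta$-stationary in $\alpha$, there is $\beta\in S\cap\alpha$ in which both $A$ and $B$ are $\eta$-stationary. Let $d_\gamma(S)$ be the class of $\alpha$ in which $S$ is $\gamma$-stationary.

An ordinal is \emph{$\gamma$-stationary} if it is $\gamma$-stationary in itself, and \emph{$\gamma$-reflecting} if it is $(\gamma+1)$-stationary. A set $C\subseteq\alpha$ is \emph{$\gamma$-closed} if $d_\gamma(C)\cap\alpha\subseteq C$, and \emph{$\gamma$-club} if it is also $\gamma$-stationary in $\alpha$.
\end{defn}

When working below $\kappa$ we write $d_\gamma(S)$ for $d_\gamma(S)\cap\kappa$.

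\begin{fact}[{\cite[\S2.1]{BW}, \cite{B}}]\label{basic}
Let $\zeta<\eta$.
\begin{enumerate}
\item[(a)] $d_\eta(A)\subseteq d_\zeta(A)$, and $d_\eta(A)=\bigcap_{\xi<\eta}d_\xi(A)$ for limit $\eta$.
\item[(b)] For every $\xi$ we have $d_\xi(A\cup B)=d_\xi(A)\cup d_\xi(B)$, $d_\xi(d_\xi(A))\subseteq d_\xi(A)$ and $d_\xi(A)=d_\xi(A\setminus d_\xi(A))$.
\item[(c)] $d_\eta(A)\cap d_\zeta(B)\subseteq d_\eta(A\cap d_\zeta(B))$.
\item[(d)] Suppose $\kappa$ is $\xi$-reflecting. Then $\xi<\kappa$, and the $\xi$-clubs are closed under finite intersections. They include the clubs of lower levels, and $d_\xi(A)$ for each $\xi$-stationary $A$. They generate a filter $\Cf^\xi(\kappa)$ whose positive sets are the $(\xi+1)$-stationary sets.
\end{enumerate}
\end{fact}

Call $X\subseteq\kappa$ \emph{$\eta$-open} if $X\cap d_\eta(\kappa\setminus X)=\emptyset$, and put $\cl_\eta(A)=A\cup d_\eta(A)$. By Fact \ref{basic}, the $\eta$-open sets are closed under finite intersections. They include the complements of the sets $\cl_\eta(A)$ and, for $\zeta<\eta$, the $\zeta$-open sets and the sets $d_\zeta(B)$. If $X$ is $\eta$-open, then $X\cap d_\eta(A)\subseteq d_\eta(X\cap A)$.

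\begin{fact}\label{inL}
\begin{enumerate}
\item {\rm(\cite[Corollary 3.25 and \S3.5.1]{BW}; also \cite{B})} Assume $V=L$, $\kappa\in Reg$ and $0<\eta<\kappa$. A subset of $\kappa$ is $(\eta+1)$-stationary iff it is $\Pi^1_\eta$-indescribable. If $\kappa$ is $\eta$-reflecting, then $\Cf^\eta(\kappa)$ is normal.
\item {\rm(\cite{Su}; \cite[\S2.2.1]{BW})} If $\kappa$ is weakly compact, then its $2$-stationary subsets are exactly its weakly compact subsets.
\end{enumerate}
\end{fact}

\subsection{Limit Levels}

\begin{lem}\label{graded}
Suppose $\kappa$ is $\gamma$-reflecting and $C_\eta$ is $\eta$-club in $\kappa$ for each $\eta\le\gamma$. Then $\bigcap_{\eta\le\gamma}C_\eta$ is $\gamma$-club.
\end{lem}

\begin{proof}
The intersection is $\gamma$-closed. We prove that it is $\gamma$-stationary by induction on $\gamma$; the successor step is Fact \ref{basic}(d). Let $\gamma$ be a limit. For $\eta<\gamma$ the set $D_\eta=\bigcap_{\zeta\le\eta}C_\zeta$ is $\eta$-club, so
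$$A_\eta=(D_\eta\cap d_\eta(\kappa))\setminus d_{\eta+1}(\kappa)$$
is $(\eta+1)$-stationary by Fact \ref{basic}(b),(d). Thus $A=\bigcup_{\eta<\gamma}A_\eta$ is $\gamma$-stationary and $d_\gamma(A)$ is $\gamma$-club.

Let $\alpha\in d_\gamma(A)$ and $\eta<\gamma$. By Fact \ref{basic}(c), $A\cap d_\eta(\kappa)$ is $\gamma$-stationary in $\alpha$. This set is contained in $\bigcup_{\zeta\ge\eta}A_\zeta\subseteq C_\eta$, so $\alpha\in C_\eta$. Hence the intersection contains the $\gamma$-club $d_\gamma(A)\cap C_\gamma$.
\end{proof}

\begin{prop}\label{complete}
If $\lambda$ is a limit ordinal and $\kappa$ is $\lambda$-reflecting, then $\Cf^\eta(\kappa)$ is countably complete for every $\eta\le\lambda$.
\end{prop}

\begin{proof}
Let $C^n$ be $\eta$-club for $n<\omega$. If $\eta<\lambda$, regard $C^n$ as an $(\eta+n)$-club. By Lemma \ref{graded} the intersection is $\lambda$-stationary. It is also $\eta$-closed, so it is $\eta$-club.

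If $\eta=\lambda$, the case just proved shows that $D_\zeta=\bigcap_nd_\zeta(C^n)$ is $\zeta$-club for each $\zeta<\lambda$. By Lemma \ref{graded}, $\bigcap_{\zeta<\lambda}D_\zeta=\bigcap_nd_\lambda(C^n)$ is $\lambda$-club, and it is contained in $\bigcap_nC^n$.
\end{proof}

\subsection{Ranks}

Let $\rk_\eta(\alpha)\ge\xi$ iff $\{\beta:\rk_\eta(\beta)\ge\zeta\}$ is $\eta$-stationary in $\alpha$ for every $\zeta<\xi$.

\begin{lem}\label{rank}
If $\xi\le\rk_{\eta+1}(\alpha)$ and $\zeta<\rk_\eta(\alpha)$, then $\zeta+\omega^\xi\le\rk_\eta(\alpha)$. Consequently, if $\alpha$ is $(\eta+n)$-stationary, then $\rk_\eta(\alpha)\ge e_n$.
\end{lem}

\begin{proof}
We use induction on $\alpha$, and may assume $\xi>0$. Let $\xi'<\xi$ and $\zeta'<\rk_\eta(\alpha)$. By Fact \ref{basic}(c), the set of $\beta$ with $\rk_{\eta+1}(\beta)\ge\xi'$ and $\rk_\eta(\beta)>\zeta'$ is $(\eta+1)$-stationary in $\alpha$. By induction each such $\beta<\alpha$ has $\rk_\eta(\beta)\ge\zeta'+\omega^{\xi'}$. So $\zeta'+\omega^{\xi'}<\rk_\eta(\alpha)$. Iterating, $\zeta+\omega^{\xi'}\cdot k<\rk_\eta(\alpha)$ for all $\xi'<\xi$ and $k<\omega$, which proves the first assertion.

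For the second, start from $\rk_{\eta+n}(\alpha)\ge1$ and apply the first $n$ times with $\zeta=0$.
\end{proof}

\section{Downward Absoluteness}

\subsection{Two Reductions}

Suppose $0^\#$ exists and $\kappa\in Reg$. Let $j:L\to L$ be an embedding with critical point $\kappa$ given by shifting the indiscernibles. Every stationary $S\subseteq\kappa$ in $L$, where stationarity is computed in $V$, contains a tail of the indiscernibles below $\kappa$, so $\kappa\in j(S)$. By elementarity, any constructible $S$ with $\kappa\in j(S)$ is $\gamma$-stationary in $L$ for all $\gamma\le\kappa$. Induction on $\zeta<\kappa$ now gives $\kappa\in j(\{\alpha<\kappa:o_\eta^L(\alpha)\ge\zeta\})$, so $o^L_\eta(\kappa)=\kappa$ for $0<\eta<\kappa$. Theorem A follows in this case.

\emph{For the rest of this section we assume that $0^\#$ does not exist.} In particular there is no measurable cardinal.

\begin{lem}\label{reg}
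If $\kappa\in Reg$, then $\kappa\setminus Reg$ is not $2$-stationary in $\kappa$.
\end{lem}

\begin{proof}
We may assume $\kappa$ is $1$-reflecting. Let $T$ be the set of limit ordinals below $\kappa$ which are singular in $L$, and let $\langle C_\alpha\rangle$ be the global $\Box$-sequence of $L$. If $T$ is stationary, then $ot(C_\alpha)$ is constant on some stationary $E\subseteq T$. For $\alpha\in T$ at most one limit point of $C_\alpha$ lies in $E$, so $d_1(E)\cap T=\emptyset$. In either case $T$ is not $2$-stationary.

As it reflects stationary sets, $\kappa$ is not the successor of a regular cardinal. If it were the successor of a singular cardinal, the Covering Lemma would make it a successor cardinal in $L$, and $T$ would contain a club. So the cardinals are club in $\kappa$. By the Covering Lemma again, the singular ones belong to $T$.
\end{proof}

\begin{defn}
A class $Z\subseteq Reg$ is \emph{$\gamma$-safe at} $\kappa\in Reg$ if every constructible $S\subseteq\kappa$ for which $S\cap Z$ is $\gamma$-stationary in $\kappa$ is $\gamma$-stationary in $\kappa$ in $L$.
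\end{defn}

Safety passes to subclasses, and every $Z$ is $0$-safe and $1$-safe.

\begin{lem}\label{limit}
Let $\lambda$ be a limit ordinal. If $Z$ is $(\eta+1)$-safe at $\kappa$ for cofinally many $\eta<\lambda$, then it is $\lambda$-safe and $(\lambda+1)$-safe at $\kappa$.
\end{lem}

\begin{proof}
The first assertion follows from Fact \ref{basic}(a). For the second, let $S\in L$ with $S\cap Z$ being $(\lambda+1)$-stationary, and let $A,B$ be $\lambda$-stationary in $L$. The set $N_\eta=\kappa\setminus(d_\eta^L(A)\cap d_\eta^L(B))$ is not $(\eta+1)$-stationary in $L$. So for cofinally many $\eta<\lambda$ there is an $\eta$-club of $V$ disjoint from $N_\eta\cap Z$. By Lemma \ref{graded}, some $\alpha\in S\cap Z$ lies in all these clubs. Then $\alpha\in d_\lambda^L(A)\cap d_\lambda^L(B)$.
\end{proof}

\subsection{Trees of Witnesses}

The next lemma takes the place of pressing down.

\begin{lem}\label{tree}
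Let $(T,\lhd)$ be a tree and $J$ a proper countably complete ideal on $T$. Suppose that for all $T_0,T_1\notin J$ some element of $T_0$ is comparable with, or equal to, some element of $T_1$. Then $T\setminus B\in J$ for some chain $B$.
\end{lem}

\begin{proof}
Let $B$ be the set of $\beta$ whose cone $\{\alpha:\beta\unlhd\alpha\}$ is not in $J$. By hypothesis $B$ is a chain. Suppose $T\setminus B\notin J$. For $\alpha\in T\setminus B$ let $g(\alpha)$ be the least $\beta\unlhd\alpha$ outside $B$. The range of $g$ is an antichain, and each fibre of $g$ is in $J$.

If $Y\subseteq\operatorname{ran}g$, then no element of $g^{-1}(Y)$ is comparable with one of $g^{-1}(\operatorname{ran}g\setminus Y)$. So exactly one of these two sets is outside $J$. Thus $\{Y:g^{-1}(Y)\notin J\}$ is a countably complete non-principal ultrafilter. This is impossible, as there is no measurable cardinal.
\end{proof}

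\begin{lem}\label{step}
Suppose $Z$ is $(\eta+1)$-safe at $\kappa\in Reg$ and at every member of $Z\cap\kappa$. Suppose that $\Cf^\eta(\kappa)$ is countably complete if $\kappa$ is $\eta$-reflecting. Then $Z$ is $(\eta+2)$-safe at $\kappa$.
\end{lem}

\begin{proof}
Let $S\in L$ be such that $T=S\cap Z$ is $(\eta+2)$-stationary. By safety, the members of $Z$ which are not $\eta$-stationary in $L$ form a set which is not $(\eta+1)$-stationary. So we may assume that in $L$ every member of $S$ is regular, uncountable and $\eta$-stationary. By safety again, $S$ is $(\eta+1)$-stationary in $L$. Suppose it is not $(\eta+2)$-stationary there.

Work in $L$, and fix $(\eta+1)$-stationary $A_0,A_1\subseteq\kappa$ with $S\cap d_{\eta+1}(A_0)\cap d_{\eta+1}(A_1)=\emptyset$. A \emph{witness at} $\alpha\le\kappa$ is a triple $(c,X,Y)$ such that $c<2$, the sets $X,Y\subseteq\alpha$ are $\eta$-stationary in $\alpha$, and
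$$A_c\cap\alpha\cap d_\eta(X)\cap d_\eta(Y)=\emptyset.$$
There is no witness at $\kappa$, and there is one at each $\alpha\in S$. Indeed, if $\alpha$ is not $\eta$-reflecting, take a pair with no common reflection point. Otherwise let $X=Y$ be an $\eta$-club avoiding some $A_c$.

For $\alpha\in S$ let $w_\alpha$ be the $<_L$-least witness. Let $\nu_\alpha>\alpha$ be the least limit ordinal with $w_\alpha,A_0\cap\alpha,A_1\cap\alpha\in L_{\nu_\alpha}$, and put
$$M_\alpha=\langle L_{\nu_\alpha},\in,\alpha,A_0\cap\alpha,A_1\cap\alpha,w_\alpha\rangle,$$
with the last four entries as constants. By condensation and the minimality of $\nu_\alpha$, every element of $M_\alpha$ is definable from ordinals below $\alpha$.

For $\beta<\alpha$ in $S$ put $\beta\lhd\alpha$ if $M_\beta$ and $M_\alpha$ satisfy the same formulae with parameters below $\beta$. This is a tree order. If $\beta\lhd\alpha$, there is a unique elementary embedding $M_\beta\to M_\alpha$ which is the identity on $\beta$, and these embeddings commute.

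\begin{claim}
In $L$, for $\alpha\in S$, the set of $\beta\in S\cap\alpha$ for which $\beta\lhd\alpha$ fails is not $(\eta+1)$-stationary in $\alpha$.
\end{claim}

We may assume that $\alpha$ is $\eta$-reflecting, so that $\Cf^\eta(\alpha)$ is normal by Fact \ref{inL}(1), or by Fodor's Lemma if $\eta=0$. For each $X\subseteq\alpha$, the set $d_\eta(X)\cap\alpha$ is in this filter if $X$ is $\eta$-stationary in $\alpha$, and its complement is in the filter otherwise. Let $H_\beta$ be the Skolem hull of $\beta$ in $M_\alpha$. By normality, the following hold for all $\beta$ in some $\eta$-club:
\begin{itemize}
\item $H_\beta\cap\alpha=\beta$;
\item a subset $X\in H_\beta$ of $\alpha$ is $\eta$-stationary in $\alpha$ iff it is $\eta$-stationary in $\beta$;
\item for subsets $X,Y\in H_\beta$ of $\alpha$ and $c<2$, the set $A_c\cap d_\eta(X)\cap d_\eta(Y)$ meets $\alpha$ iff it meets $\beta$.
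\end{itemize}
Take such a $\beta\in S$, with collapse $\pi:H_\beta\cong L_\nu$. Then $\pi$ maps the witnesses at $\alpha$ lying in $H_\beta$ onto the witnesses at $\beta$ lying in $L_\nu$. It preserves $<_L$, and $L_\nu$ is an initial segment of $<_L$, so $\pi(w_\alpha)=w_\beta$. The minimality of $\nu_\alpha$ is a first-order property of $M_\alpha$, so $\nu=\nu_\beta$. Hence $\beta\lhd\alpha$, and the Claim is proved.

Return to $V$. Any two $(\eta+1)$-stationary subsets of $T$ are both $(\eta+1)$-stationary in some $\alpha\in T$. By the Claim and safety at $\alpha$, each of them contains a $\lhd$-predecessor of $\alpha$. So Lemma \ref{tree} applies to $T$ and the ideal of sets which are not $(\eta+1)$-stationary. It gives an $(\eta+1)$-stationary chain $B\subseteq T$.

As $\kappa$ has uncountable cofinality, the direct limit of the $M_\alpha$ for $\alpha\in B$ is well-founded. Its transitive collapse is a level of $L$, with constants $\kappa,A_0,A_1$ and some $(c,X,Y)$. Thus $X,Y\in L$ and $w_\alpha=(c,X\cap\alpha,Y\cap\alpha)$ for $\alpha\in B$.

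Now $B\subseteq d_\eta^L(X)\cap d_\eta^L(Y)$. By safety at $\kappa$ and Fact \ref{basic}(b), $X$ and $Y$ are $\eta$-stationary in $\kappa$ in $L$. As $B$ is unbounded, $A_c\cap d^L_\eta(X)\cap d^L_\eta(Y)=\emptyset$. So $(c,X,Y)$ is a witness at $\kappa$, a contradiction.
\end{proof}

\subsection{The Main Result in ZFC}

Let $K_\gamma$ be the class of $\alpha\in Reg$ such that $\Cf^\eta(\alpha)$ is countably complete whenever $\eta+2\le\gamma$ and $\alpha$ is $\eta$-reflecting. Put $Z_\gamma=Reg\cap\bigcap_{\zeta<\gamma}K_\zeta$. The following is \cite[Theorem 4.5]{BW} with countable completeness in place of normality.

\begin{thm}\label{safe}
$Z_\gamma$ is $\gamma$-safe at every $\kappa\in K_\gamma$.
\end{thm}

\begin{proof}
We use induction on $\gamma$, noting that the classes $K_\gamma$ and $Z_\gamma$ decrease. The cases $\gamma\le1$ are trivial, and Lemma \ref{limit} covers limits and their successors. If $\gamma=\eta+2$, then $Z_\gamma=K_{\eta+1}\subseteq Z_{\eta+1}$. By induction $Z_\gamma$ is $(\eta+1)$-safe at $\kappa$ and at each of its own members, so Lemma \ref{step} applies.
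\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{complete}, every regular $\lambda$-reflecting cardinal is in $K_{\lambda+2}$; for $\lambda=0$ this is the countable completeness of the club filter. So $Z_{\lambda+3}$ and $Z_{\lambda+2}$ contain $Reg\cap d_{\lambda+1}(\kappa)$. If $\kappa$ is $(\lambda+1)$-reflecting, this set belongs to $\Cf^{\lambda+1}(\kappa)$, by Lemma \ref{reg}.

(1) If $S\in L$ is $(\lambda+2)$-stationary, then $\kappa\in K_{\lambda+2}$ and $S\cap Z_{\lambda+2}$ is $(\lambda+2)$-stationary. By Theorem \ref{safe}, $S$ is $(\lambda+2)$-stationary in $L$. Next we show by induction on $\alpha\in Reg$ that
\begin{equation}\label{order}
\rk_{\lambda+2}(\alpha)\le o^L_{\lambda+1}(\alpha).
\end{equation}
Let $\zeta<\rk_{\lambda+2}(\alpha)$. By Lemma \ref{reg} and the inductive hypothesis, the constructible set $\{\beta<\alpha:o^L_{\lambda+1}(\beta)\ge\zeta\}$ is $(\lambda+2)$-stationary. It is therefore $(\lambda+2)$-stationary in $L$, and so $\Pi^1_{\lambda+1}$-indescribable there by Fact \ref{inL}(1). This proves (\ref{order}), and Lemma \ref{rank} finishes the proof.

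(2) Here $\kappa\in K_{\lambda+3}$ by Proposition \ref{complete}, and $Z_{\lambda+3}$ is $(\lambda+3)$-stationary in $\kappa$. By Theorem \ref{safe}, $\kappa$ is $(\lambda+3)$-stationary in $L$. Apply Fact \ref{inL}(1).

(3) The limit ordinals are cofinal in $\gamma$. By (1) and Lemma \ref{limit}, $Reg$ is $\gamma$-safe and $(\gamma+1)$-safe at $\kappa$. Apply Lemma \ref{reg} and Fact \ref{inL}(1).
\end{proof}

\section{Forcing Higher Reflection}

Assume GCH. We define an Easton support iteration $\langle\PP_\alpha\rangle$, with generics $G_\alpha$, which is non-trivial only at Mahlo cardinals. ``Mahlo'' always refers to $V$. The forcing at stage $\alpha$ will be $\alpha$-strategically closed and smaller than the next inaccessible.

We use the standard facts about such iterations \cite{Cu}. For Mahlo $\alpha$, the forcing $\PP_\alpha\subseteq V_\alpha$ is $\alpha$-c.c., and in $V[G_\alpha]$ the cardinal $\alpha$ is inaccessible and $2^\alpha=\alpha^+$. The stages after $\alpha$ add no subsets of $V_\alpha$, so $\eta$-stationarity in $\alpha$ is settled in $V[G_{\alpha+1}]$.

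The aim at a stage $\kappa$ is to make $\Cf^1(\kappa)$ so large that it decides every set $d_\eta(A)$, for $\eta$ in a prescribed range. Reflection of pairs then comes from a family of sets which are kept positive throughout.

\subsection{Robust Statements and Large Sets}

Let $\alpha$ be inaccessible. A \emph{statement at} $\alpha$ is a pair $\sigma=(\varphi,f)$, where $f:V_\alpha\to2$ and $\varphi$ is a $\Pi^1_1$ sentence about $\langle V_\alpha,\in,f\rangle$, one conjunct of which says that $f$ is a total function into $2$. For inaccessible $\beta<\alpha$ put $\sigma\rs\beta=(\varphi,f\rs V_\beta)$. Finitely many parameters are coded into one $f$ in a fixed way that commutes with restriction.

Truth of statements passes to inner models with the same $V_\alpha$. It is also preserved by adding a Cohen subset of $\alpha$: a descending $\alpha$-sequence of conditions deciding a counterexample and its Skolem functions would give a counterexample in the ground model.

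For $X\subseteq\alpha$ let $\Q_X$ consist of the functions $q:\beta\to2$, for $\beta<\alpha$, such that $d_1(q^{-1}(1))\subseteq X$. The order is extension, and we identify sets with their characteristic functions. Thus $\Q_\alpha$ is Cohen forcing. We need three familiar properties of $\Q_X$.
\begin{itemize}
\item It is $\alpha$-strategically closed, since the second player can maintain a club of zeros.
\item Its generic $S$ satisfies $d_1(S)\cap\alpha\subseteq X$ and is stationary. For the latter, decide cofinally many points of a given club along an $\omega$-sequence of conditions, and put a $1$ on top.
\item Overwriting an initial segment of $S$ by any condition gives another generic.
\end{itemize}

In a name $\dot\sigma=(\varphi,\dot f)$ for a statement, we regard $\dot f$ as a set of triples $(p,x,i)$, meaning that $p$ forces $\dot f(x)=i$. For $h:\alpha\to2$, let $\dot\sigma^h$ be the result of evaluating $\dot f$ by the initial segments of $h$. The assertion ``$q\Vdash_{\Q_X}\dot\sigma$'' is itself a statement at $\alpha$, uniformly in $\alpha$. Its restriction to $\beta$ says that $q$ is a condition of $\Q_{X\cap\beta}$, formed at $\beta$, which forces $(\varphi,\dot f\cap V_\beta)$.

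At each Mahlo $\alpha$ we shall single out, in $V[G_{\alpha+1}]$, certain statements at $\alpha$ as \emph{robust}. They will have the following properties.
\begin{enumerate}
\item[(R1)] Robust statements are true. Statements true in $V[G_\alpha]$ are robust. The conjuncts of a robust conjunction are robust.
\item[(R2)] Suppose $X\subseteq\alpha$ is $2$-open, $\alpha\setminus X$ is not $2$-stationary in $\alpha$, and ``$q\Vdash_{\Q_X}\dot\sigma$'' is robust. Then there is $h:\alpha\to2$ extending $q$, with all proper initial segments in $\Q_X$, such that $\dot\sigma^h$ is robust. If $X=\alpha$ and $H\subseteq\alpha$ is given, then $h$ can be chosen so that $h\triangle H$ is not $2$-stationary in $\alpha$.
\item[(R3)] If $\sigma$ is robust, then the set of $\beta<\alpha$ for which $\sigma\rs\beta$ is not robust is not $2$-stationary in $\alpha$.
\end{enumerate}
Nothing is robust at an ordinal which is not Mahlo.

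Fix a Mahlo $\kappa$, assume (R1)--(R3) below $\kappa$, and put $W=V[G_\kappa]$. Let $W'\supseteq W$ be a model with the same $V_\kappa$, in which $\kappa$ is inaccessible.

\begin{defn}
$A\subseteq\kappa$ is \emph{large} in $W'$ if for each statement $\sigma$ at $\kappa$ which is true in $W'$, there is $\alpha\in A$ such that $\sigma\rs\alpha$ is robust.
\end{defn}

\begin{lem}\label{pres}
The following hold in $W'$.
\begin{enumerate}
\item The sets which are not large form an ideal, closed under $d_2$.
\item If $A$ is large and $X\supseteq A$ is $2$-open, then $A$ remains large after forcing with $\Q_X$.
\item Suppose $A$ is large and $H_\alpha\subseteq\alpha$ for $\alpha\in A$. If $S$ is $\Q_\kappa$-generic, then in $W'[S]$ the following set is large:
$$\{\alpha\in A\setminus S:(S\cap\alpha)\triangle H_\alpha\text{ is not $2$-stationary in }\alpha\}.$$
\end{enumerate}
\end{lem}

\begin{proof}
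(1) For unions take conjunctions. By (R3), a statement witnessing that $A$ is not large also witnesses this for $d_2(A)$.

(2) Suppose $q$ forces $\dot\sigma=(\varphi,\dot f)$. Choose $\alpha\in A$ at which the restriction of ``$q\Vdash\dot\sigma$'' is robust. As $\alpha\in X$ and $X$ is $2$-open, (R2) applies to $X\cap\alpha$. It gives $h\supseteq q$ such that $(\varphi,(\dot f\cap V_\alpha)^h)$ is robust. Since $\alpha\in X$, this $h$ is a condition of $\Q_X$. The function $(\dot f\cap V_\alpha)^h$ is total on $V_\alpha$, so $h$ forces it to equal $\dot f\rs V_\alpha$. Thus $h$ forces that $\dot\sigma\rs\alpha$ is robust, and the result follows by density.

(3) Repeat the argument with the last clause of (R2) for $H_\alpha$, and extend $h$ by the value $0$ at $\alpha$.
\end{proof}

\begin{defn}
A \emph{plan} at $\kappa$ is a pair $(\delta,\E)\in W$ such that $2\le\delta\le\omega$, $\E$ is a family of sets large in $W$, and $P\cap d_\eta(P')$ includes a member of $\E$ whenever $P,P'\in\E$ and $2\le\eta<\delta$. We allow the \emph{empty plan} $(2,\emptyset)$.
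\end{defn}

\begin{thm}\label{real}
For each plan $(\delta,\E)$ there is in $W$ a $\kappa$-strategically closed forcing $\R(\delta,\E)$ of size $\kappa^+$ which makes every member of $\E$ $\delta$-stationary in $\kappa$. In the extension there is a notion of robust statement at $\kappa$ satisfying {\rm(R1)--(R3)}.
\end{thm}

The proof occupies the rest of this section. Given the theorem, the iteration $\PP$ is determined by designating a non-empty set of plans at each Mahlo $\kappa$. The forcing at stage $\kappa$ is the lottery sum of the corresponding posets.

\subsection{The Iteration at $\kappa$}

For $B\subseteq\kappa$ let $\mathbb C(B)$ consist of the closed bounded subsets of $\kappa$ disjoint from $B$, ordered by end-extension. The forcing $\R(\delta,\E)$ is the last member of an iteration $\langle\R_i:i\le\kappa^+\rangle$ with supports of size $<\kappa$. Write $W_i$ for the extension by $\R_i$. At even $i$ we force with some $\Q_{X_i}$, adding $S_i$. At odd $i$ we force with some $\mathbb C(B_i)$.

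The letters $a,b$ denote finite sets of even ordinals. For $a\subseteq i$ let $\T_{i,a}\in W_i$ be the ${<}\kappa$-support product of the $\mathbb C(S_j)$ for even $j\in i\setminus a$. Fix a generic for $\T_{\kappa^+,\emptyset}$ over $W_{\kappa^+}$, and let $W_i^a$ be the induced extension of $W_i$ by $\T_{i,a}$.

Any two conditions of $\T_{i,a}$ have extensions with the same support and the same maxima, and the cones below these are isomorphic. So the theory of $W_i^a$ with parameters in $W_i$ does not depend on the generic, and can be referred to in $W_i$. We shall ensure that
\begin{equation}\label{fragile}
B_i\text{ is non-stationary in }W_i^a\text{ for every }a\subseteq i.
\end{equation}

\begin{lem}\label{factor}
\begin{enumerate}
\item Each $\R_i$ is $\kappa$-strategically closed and $\kappa^+$-c.c., and no $W_i^a$ contains a new sequence of ordinals of length $<\kappa$.
\item If $a\subseteq k<i<\kappa^+$, then $W_i^a$ is a $\Q_\kappa$-generic extension of $W_k^a$.
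\item If $i$ is even and $a\subseteq i$, then $W_{i+1}^{a\cup\{i\}}=W_i^a[S_i]$, and $S_i$ is $\Q_{X_i}$-generic over $W_i^a$.
\item Let $a\subseteq k\le i<\kappa^+$ and $a\subseteq b\subseteq i$. A statement at $\kappa$ which is true in $W_k^a$ and belongs to $W_i^b$ is true in $W_i^b$.
\end{enumerate}
\end{lem}

\begin{proof}
We argue by induction on $i$. Take the conditions of $\R_i$ to be the functions $p\in W$ on subsets of $i$ of size $<\kappa$ such that each $p(j)$ lies in $V_\kappa$ and is forced by $p\rs j$ to be in the $j$th iterand. Let $\R_i^a$ consist of the pairs $(p,t)$ with $p\in\R_i$, where $t$ assigns to each even $j\in\dom p\setminus a$ a closed bounded subset of $\dom p(j)$ on which $p(j)$ vanishes. Once $\R_i$ is known to add no short sequences, $\R_i^a$ is dense in $\R_i*\dot\T_{i,a}$.

Fix $a\subseteq k<i$. For odd $j\in[k,i)$, use (\ref{fragile}) to choose an $\R_j^a$-name $\dot D_j$ for a club disjoint from $B_j$. Call $(p,t)$ \emph{flat} if for each $j\in\dom p\setminus k$:
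\begin{itemize}
\item when $j$ is even, $\dom p(j)=\max t(j)+1$;
\item when $j$ is odd, $(p,t)\rs j$ forces $\max p(j)\in\dot D_j$.
\end{itemize}

Work in the quotient of $\R_i^a$ by the generic for $\R_k^a$. A descending sequence of flat conditions of length $<\kappa$ has a flat lower bound, obtained as follows. By the inductive hypothesis the sequence lies in $W$, and its restrictions to $k$ have a lower bound in the generic. At each $j\ge k$ take unions. If that coordinate does not stabilise, put the supremum on top, with $p(j)$ taking the value $0$ there when $j$ is even. By induction on $j$ the result is a condition: at even $j$ the club $t(j)$ prevents reflection at the supremum, and at odd $j$ the supremum is forced into $\dot D_j$.

The flat conditions are also dense. For $i=j+1$, first make coordinate $j$ flat, strengthening the part below $j$ to decide a point of $\dot D_j$ if necessary, and then flatten the part below $j$. For limit $i$, either the support is bounded in $i$, or we flatten successively along a continuous cofinal sequence of length $<\kappa$, using the lower bounds above at limits.

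For $i<\kappa^+$ the quotient therefore has a dense $\kappa$-closed subset of size $\kappa$. Being atomless, it is equivalent to Cohen forcing, which is (2). Taking $k=0$ shows that $\R_i$ is a projection of a $\kappa$-closed forcing, and that $W_i^a\subseteq W_i^\emptyset$ has no new short sequences. The chain condition is the usual $\Delta$-system argument, so we have (1). Item (3) is the product lemma. For (4), the statement is true in $W_i^a$ by (2), and $W_i^b\subseteq W_i^a$.
\end{proof}

Every subset of $V_\kappa$ in $W_{\kappa^+}$ appears in some $W_i$ with $i<\kappa^+$.

\begin{defn}
A statement at $\kappa$ is \emph{robust} if, for some $i<\kappa^+$ and $a\subseteq i$, it belongs to $W_i$ and is true in $W_i^a$.

A set $Y\in W_i$ is \emph{positive at} $i$ if for every $a\subseteq i$ there is $b$ with $a\subseteq b\subseteq i$ such that $Y$ is large in $W_i^b$.
\end{defn}

Property (R1) follows from Lemma \ref{factor}(4), since a counterexample in $W_{\kappa^+}$ would appear at a bounded stage.

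Call a subset of $\kappa$ \emph{open} if it is $2$-open, or $\eta$-open for some $2\le\eta<\delta$. Along with the iteration we build an increasing continuous sequence of families $\N_i\in W_i$ of open sets, starting from $\N_0=\{\kappa\}$. Whenever sets are added, we close under finite intersections.

Fix a bookkeeping which presents each of the following tasks, with each parameter from $W_{\kappa^+}$, at cofinally many stages of the appropriate parity. Unless a task says otherwise, $X_i=\kappa$ and $B_i=\emptyset$.
\begin{enumerate}
\item[(T0)] ($i$ odd.) Given $B\subseteq\kappa$, put $B_i=B$ if this satisfies (\ref{fragile}).
\item[(T1)] ($i$ even.) Given an open $Y$, test whether $Y\cap N\cap P$ is positive at $i$ for all $N\in\N_i$ and $P\in\E$. If so, add $Y$ to $\N_{i+1}$; if in addition $Y$ is $2$-open, put $X_i=Y$.
\item[(T2)] ($i$ even.) Add $\kappa\setminus\cl_2(S_i)$ to $\N_{i+1}$.
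\item[(T3)] ($i$ even.) Given $\eta\ge2$ with $\eta+1<\delta$ and an $(\eta+1)$-open $Y\in\N_i$, add to $\N_{i+1}$ the sets $d_\eta(S_i)$ and $O_i=\kappa\setminus\cl_2(d_\eta(S_i)\setminus Y)$.
\end{enumerate}

\begin{lem}\label{inv}
$N\cap P$ is positive at $i$ for all $i<\kappa^+$, $N\in\N_i$ and $P\in\E$.
\end{lem}

\begin{proof}
For $i=0$ this is part of the definition of a plan. Suppose $i$ is a limit, or the successor of an odd ordinal. Given $N$ and $a$, choose $k<i$ with $N\in\N_k$ and $a\subseteq k$. By induction $N\cap P$ is large in $W_k^b$ for some $b\supseteq a$. It stays large in $W_i^b$ by Lemmas \ref{factor}(2) and \ref{pres}(2).

Now let $i$ be even. We pass to $i+1$ by moving from $W_i^b$ to $W_{i+1}^{b\cup\{i\}}=W_i^b[S_i]$. For (T1), or when nothing is added, apply Lemma \ref{pres}(2) to $Y\cap N\cap P$, respectively $N\cap P$. For (T2), apply Lemma \ref{pres}(3) to $N\cap P$ with $H_\alpha=\emptyset$.

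For (T3), choose $P'\in\E$ with $P'\subseteq P\cap d_{\eta+1}(P)$, and put $A=N\cap Y\cap P'$. This set is positive at $i$. Each $\alpha\in A$ is $\eta$-reflecting, and $\alpha\setminus Y$ is not $(\eta+1)$-stationary in $\alpha$. So we can choose an $\eta$-club $H_\alpha\subseteq Y\cap\alpha$ in $\alpha$. By Lemma \ref{pres}(3), it suffices to show that $\alpha\in d_\eta(S_i)\cap O_i$ whenever $\alpha\in A$ and $D=(S_i\cap\alpha)\triangle H_\alpha$ is not $2$-stationary in $\alpha$.

As $\eta\ge2$ and $H_\alpha$ is $\eta$-stationary in $\alpha$, so is $S_i$. Moreover
$$d_\eta(S_i)\cap\alpha\subseteq(d_\eta(H_\alpha)\cap\alpha)\cup d_\eta(D)\subseteq Y\cup d_2(D).$$
So $d_\eta(S_i)\setminus Y$ is not $2$-stationary in $\alpha$. Since also $\alpha\in Y$, we have $\alpha\in O_i$.
\end{proof}

\subsection{The Filters in the Extension}

Work in $W_{\kappa^+}$, and put $\N=\bigcup_i\N_i$. Call $Y\subseteq\kappa$ \emph{null} if there is a stage $i$ with $Y\in W_i$ at which $Y$ is not positive. By Lemma \ref{factor}(4), applied with $a=b\cap k$, a set which is not positive at one stage is not positive at any later stage. So by Lemma \ref{pres}(1) the null sets form an ideal closed under $d_2$. By Lemma \ref{inv} and (T1), for open $Y$,
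\begin{equation}\label{max}
Y\in\N\iff Y\cap N\cap P\text{ is not null for any }N\in\N,\ P\in\E.
\end{equation}
In particular $\N$ is closed under open supersets, and $\kappa\setminus\cl_2(Y)\in\N$ for every null $Y$. Also, each $2$-open member of $\N$ is $X_i$ for cofinally many $i$.

\begin{lem}\label{one}
\begin{enumerate}
\item If $\sigma$ is robust, then $U_\sigma=\{\alpha<\kappa:\sigma\rs\alpha\text{ is robust}\}$ is a $2$-open member of $\N$.
\item If $S\subseteq\kappa$ is stationary, then $d_1(S)\in\N$.
\item If $Y\in\N$ is $2$-open, then $\kappa\setminus Y$ is not $2$-stationary.
\end{enumerate}
\end{lem}

\begin{proof}
(1) $U_\sigma$ is $2$-open by (R3) below $\kappa$. If $\sigma\in W_i$ is true in $W_i^a$, then it witnesses that $\kappa\setminus U_\sigma$ is not large in $W_i^b$ for any $b\supseteq a$. So this complement is null, and (\ref{max}) applies.

(2) When (T0) presented $S$, no club was shot through its complement. So $S$ is stationary in some $W_i^a$, and the statement $\sigma$ that $S$ is stationary is robust. The $2$-open set $d_1(S)$ includes $U_\sigma$.

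(3) Take $i$ with $X_i=Y$. Then $S_i$ is stationary in $W_{i+1}^{\{i\}}$ by Lemma \ref{factor}(3), and hence in $W_{\kappa^+}$ by (R1). Finally $d_1(S_i)\subseteq Y$.
\end{proof}

\begin{lem}\label{char}
Suppose $\E\neq\emptyset$, and $\eta=2$ or $2\le\eta<\delta$.
\begin{enumerate}
\item A set is $\eta$-stationary in $\kappa$ iff it meets every $\eta$-open member of $\N$.
\item Suppose $\eta<\delta$ and $B,B'$ are $\eta$-stationary. Then $d_\eta(B)\cap d_\eta(B')\cap N\cap P$ is not null for any $N\in\N$ and $P\in\E$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\eta=2$, item (1) follows from Lemma \ref{one}(2),(3).

We next derive (2) from (1) at the same $\eta$. By (1), the $\eta$-open set $\kappa\setminus\cl_\eta(B)$ is not in $\N$. By (\ref{max}), its intersection with some $N_0\cap P_0$ is null, where $N_0\in\N$ and $P_0\in\E$. Every null set is disjoint from a member of $\N$, so after shrinking $N_0$ we have $N_0\cap P_0\subseteq\cl_\eta(B)$. Choose $m$ with $\eta\le m<\delta$ such that $N_0$ is $m$-open. Then
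$$N_0\cap d_m(P_0)\subseteq d_m(N_0\cap P_0)\subseteq d_\eta(\cl_\eta(B))=d_\eta(B).$$
Likewise $N_0'\cap d_{m'}(P_0')\subseteq d_\eta(B')$ for suitable $N_0',P_0',m'$. The set in (2) therefore includes
$$(N\cap N_0\cap N_0')\cap(P\cap d_m(P_0)\cap d_{m'}(P_0')).$$
The first factor is in $\N$, and the second includes a member of $\E$ by the definition of a plan. So the set is not null.

Finally assume (1) and (2) at $\eta$, with $\eta+1<\delta$. We prove (1) at $\eta+1$. Suppose $A$ meets every $(\eta+1)$-open member of $\N$. Then $A$ is $\eta$-stationary. For $\eta$-stationary $B,B'$, the $(\eta+1)$-open set $d_\eta(B)\cap d_\eta(B')$ is in $\N$ by (2) and (\ref{max}), so $A$ meets it. Thus $A$ is $(\eta+1)$-stationary.

Conversely, let $A$ be $(\eta+1)$-stationary and let $Y\in\N$ be $(\eta+1)$-open. Take a stage $i$ at which (T3) treats $\eta$ and $Y$. Each $\eta$-open member of $\N$ meets $d_\eta(S_i)\in\N$, and hence meets $S_i$. So $S_i$ is $\eta$-stationary. By Lemma \ref{one}(3), $A\cap O_i$ is $(\eta+1)$-stationary, so it meets $d_\eta(S_i)$. But $O_i\cap d_\eta(S_i)\subseteq Y$.
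\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Each $P\in\E$ meets every member of $\N$, so it is $2$-stationary by Lemma \ref{char}(1). By Lemma \ref{char}(2) it is then $\delta$-stationary. We have seen (R1), and (R3) follows from Lemma \ref{one}(1),(3).

Let $X,q,\dot\sigma$ be as in (R2). Then $X\in\N$. Indeed, if $\E=\emptyset$ then every open set is in $\N$, and otherwise $X$ includes a member of $\N$ by Lemma \ref{char}(1). By Lemma \ref{factor}(4) we can choose an even $i$ with $X_i=X$, and $a\subseteq i$, such that ``$q\Vdash\dot\sigma$'' belongs to $W_i$ and is true in $W_i^a$. Let $h$ be $S_i$ with an initial segment overwritten by $q$. It is generic over $W_i^a$, so $\dot\sigma^h\in W_{i+1}$ is true in $W_i^a[h]=W_{i+1}^{a\cup\{i\}}$. Hence $\dot\sigma^h$ is robust.

For the last clause of (R2), choose $i$ to be a stage of type (T2) with $H\in W_i$, and overwrite the Cohen generic $S_i\triangle H$ instead. Then $h\triangle H$ differs from $S_i$ by a bounded set, and $S_i$ is not $2$-stationary by Lemma \ref{one}(3).
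\end{proof}

\section{Some applications: Consistency Strength and Splitting}

We first record the usual reflection argument for Easton iterations.

\begin{lem}\label{ground}
Let $m\in\{1,2\}$, and let $A$ be $\Pi^1_m$-indescribable in $\kappa$ in $V$. Suppose $p\in\PP_\kappa$ forces a $\Pi^1_m$ sentence $\varphi$ to hold in $\langle V_\kappa,\in,\dot B\rangle$. Then there is a Mahlo $\alpha\in A$, with $p\in\PP_\alpha$, such that $p$ forces that $\dot B\cap V_\alpha\in V[G_\alpha]$ and that $\varphi$ holds of $\langle V_\alpha,\in,\dot B\cap V_\alpha\rangle$ in $V[G_\alpha]$.

In particular, weakly compact subsets of $\kappa$ in $V$ are large in $V[G_\kappa]$.
\end{lem}

\begin{proof}
As $\PP_\kappa\subseteq V_\kappa$ is $\kappa$-c.c., subsets of $V_\kappa$ in the extension have nice names contained in $V_\kappa$. So ``$p$ forces $\varphi$'' is $\Pi^1_m$ over $\langle V_\kappa,\in,\PP_\kappa,\dot B\rangle$. For all Mahlo $\alpha$ in some club, $\PP_\kappa\cap V_\alpha=\PP_\alpha$ and the restriction of the name $\dot B$ is a $\PP_\alpha$-name for $\dot B\cap V_\alpha$. Reflect the assertion to such an $\alpha\in A$. The last sentence follows by (R1).
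\end{proof}

\subsection{The Finite Case}

Let $\ell(\zeta)$ be the last exponent in the Cantor normal form of $\zeta$, with $\ell(0)=0$. A \emph{box} is a class
$$Z=\{\zeta:\ell^j(\zeta)>\theta_j\text{ for all }j<\omega\},$$
where each bound $\theta_j$ is an ordinal or $-1$, and almost all are $-1$. We regard a box as given together with its bounds. Boxes are closed under finite intersections.

Let $\mu_k$ be the least ordinal in the box with bounds $\theta_k,\theta_{k+1},\dots$. It exists by downward induction on $k$, and $\mu_k\le\max(\theta_k,0)+\omega^{\mu_{k+1}}$. Let $D_k(Z)$ be the box with bounds $\theta_0,\dots,\theta_{k-1},\mu_k,-1,-1,\dots$. Then:
\begin{enumerate}
\item[(i)] $D_0(Z)=\{\zeta:\zeta>\min Z\}$ and $D_k(On)=\{\zeta:\ell^k(\zeta)>0\}$;
\item[(ii)] $D_{k+1}(Z)\subseteq D_k(Z)$;
\item[(iii)] $D_m(Z\cap D_k(Z'))=D_m(Z)\cap D_k(Z')$ for $k<m$.
\end{enumerate}
For (ii), if $\xi>\theta_k$ and $\ell(\xi)>\mu_{k+1}$, then $\xi>\max(\theta_k,0)+\omega^{\mu_{k+1}}\ge\mu_k$. For (iii), intersecting with $D_k(Z')$ changes no bound above the $k$th.

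\begin{proof}[Proof of Theorem B(1)]
Let $e$ be $e_n$ or $\varepsilon_0$, according to the hypothesis. In $V$ put $\rho(\alpha)=\min(o_1(\alpha),e)$, and for a box $Z$ put $Z^*=\{\beta:\rho(\beta)\in Z\}$. We designate one plan at each Mahlo $\alpha\le\kappa$ and force with $\PP_{\kappa+1}$. We prove at the same time, by induction on $\alpha$, that for all $Z$ and $k$,
\begin{equation}\label{box}
\rho(\alpha)\in D_k(Z)\ \Longrightarrow\ Z^*\text{ is $(k+2)$-stationary in }\alpha.
\end{equation}
If $\rho(\alpha)=0$ this is vacuous, and at Mahlo $\alpha$ we use the empty plan.

Otherwise let $m=\sup\{k:\ell^k(\rho(\alpha))>0\}\le\omega$. Let $\mathcal Z$ be the family of boxes $Z$ such that $\rho(\alpha)\in D_k(Z)$ for all finite $k\le m$. Then $On\in\mathcal Z$, and by (ii) and (iii),
\begin{equation}\label{closure}
Z\in\mathcal Z,\quad k<m,\quad\rho(\alpha)\in D_k(Z')\ \Longrightarrow\ Z\cap D_k(Z')\in\mathcal Z.
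\end{equation}
Designate $(2+m,\{Z^*\cap\alpha:Z\in\mathcal Z\})$. We check that this is a plan. For $Z\in\mathcal Z$ we have $\min Z<\rho(\alpha)$, so $Z^*\cap\alpha$ is weakly compact in $V$, and large by Lemma \ref{ground}. The closure requirement follows from (\ref{closure}), because $D_k(Z')^*\cap\alpha\subseteq d_{k+2}(Z'^*)$ by induction. So by Theorem \ref{real}, $Z^*$ is $(2+m)$-stationary in $\alpha$ for each $Z\in\mathcal Z$.

To verify (\ref{box}), suppose $\rho(\alpha)\in D_k(Z)$. Then $k\le m$. If $k=m$, then $Z\in\mathcal Z$ by (ii). If $k<m$, then $D_k(Z)\in\mathcal Z$ by (\ref{closure}). In that case $d_{k+2}(Z^*)$ is $(k+2)$-stationary in $\alpha$, and hence so is $Z^*$.

Finally $\ell^n(e_n)=1$ and $\ell^n(\varepsilon_0)=\varepsilon_0$. By (i) and (\ref{box}), $\kappa$ is $(n+2)$-stationary, that is, $(n+1)$-reflecting.
\end{proof}

\subsection{The Case $\gamma=\omega$}

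\begin{proof}[Proof of Theorem B(2)]
Designate all plans at every Mahlo $\alpha<\kappa$, and force with $\PP_\kappa$. There is no forcing at $\kappa$ itself. In $W=V[G_\kappa]$ the set $\kappa$ is large by Lemma \ref{ground}, so $\kappa$ is weakly compact by (R1).

Every $2$-stationary $A\subseteq\kappa$ is large in $W$. To see this, let $\sigma$ be true. By the chain condition, $\sigma\rs\alpha\in V[G_\alpha]$ for all Mahlo $\alpha$ in some club. By Fact \ref{inL}(2), $\sigma\rs\alpha$ is true for some such $\alpha\in A$. It is then true in $V[G_\alpha]$, and so robust.

\begin{claim}
Let $1\le\delta\le\omega$, and let $\langle A_i:i<\kappa\rangle$ be $\delta$-stationary subsets of $\kappa$ in $W$. Then there is a Mahlo $\alpha<\kappa$ in which $A_i$ is $\delta$-stationary for every $i<\alpha$.
\end{claim}

For $\delta=1$ this follows from weak compactness. Otherwise close the family under the operations $P\cap d_\eta(P')$ for $2\le\eta<\delta$. Enumerate the result as $\langle P_i:i<\kappa\rangle$ with $P_{2i}=A_i$. All the $P_i$ are $\delta$-stationary by Fact \ref{basic}(c), and hence large. So $(\delta,\{P_i:i<\kappa\})$ is a plan.

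This last assertion is $\Pi^1_2$ over $V_\kappa$, with predicates for $\langle P_i\rangle$ and for the robust statements below $\kappa$. Let $p$ be any condition forcing it. By Lemma \ref{ground} there is a Mahlo $\alpha$, with $p\in\PP_\alpha$, such that $p$ forces $(\delta,\{P_i\cap\alpha:i<\alpha\})$ to be a plan in $V[G_\alpha]$. Extend $p$ to choose that plan in the lottery at $\alpha$. By Theorem \ref{real}, the extension forces each $A_i$ with $i<\alpha$ to be $\delta$-stationary in $\alpha$. The Claim follows by density.

So $\kappa$ is $\omega$-reflecting. For normality, let $C_i$ ($i<\kappa$) be $\delta$-clubs and let $D$ be an $\eta$-club for some $\eta<\delta$. Applying the Claim to the sets $C_i\cap D$ gives a point of $D\cap\triangle_iC_i$. So the diagonal intersection is $\delta$-stationary, and it is clearly $\delta$-closed.
\end{proof}

\begin{col}\label{equi}
The following are equiconsistent in pairs.
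\begin{enumerate}
\item A regular $(n+1)$-reflecting cardinal, and a weakly compact cardinal of order at least $e_n$.
\item A regular cardinal which is $n$-reflecting for all $n<\omega$, and a weakly compact cardinal of order at least $\varepsilon_0$.
\item A regular $\omega$-reflecting cardinal, and a $\Pi^1_2$-indescribable cardinal.
\end{enumerate}
If a $\Pi^1_2$-indescribable cardinal is consistent, then so is the simultaneous failure of $(*_\gamma)$ for all $2\le\gamma\le\omega$.
\end{col}

\begin{proof}
The lower bounds are Theorem A with $\lambda=0$. For the upper bounds, apply Theorem B in $L$. The hypotheses pass to $L$: this is standard for $\Pi^1_2$-indescribability, and $o_1\le\rk_2\le o_1^L$ at regular cardinals by Fact \ref{inL}(2) and (\ref{order}), or by Section 3.1 if $0^\#$ exists.

For the last assertion, let $\kappa$ be the least $\Pi^1_2$-indescribable in $L$. The property $o_1(\alpha)\ge\xi$ is $\Pi^1_2$ over $V_\alpha$, so induction on $\xi<\kappa$ shows that $\kappa$ has it and reflects it. Hence some $\kappa'<\kappa$ has order at least $\varepsilon_0$ in $L$. Force as in Theorem B(1) up to and including $\kappa'$. In the extension $\kappa$ is still $\Pi^1_2$-indescribable and GCH holds, so we may then apply Theorem B(2), starting the iteration above $\kappa'$. Now $\kappa'$ refutes $(*_\gamma)$ for finite $\gamma\ge2$, and $\kappa$ refutes $(*_\omega)$.
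\end{proof}

Bagaria's derived topology $\tau_\gamma$ on the ordinals is non-discrete exactly when there is a $\gamma$-stationary ordinal \cite{B}, and an ordinal is $\gamma$-reflecting iff its cofinality is \cite[\S2.1]{BW}. So Corollary \ref{equi} also gives the exact strength of the non-discreteness of $\tau_\gamma$ for $2\le\gamma\le\omega+1$.

Theorem B(2), applied to the least $\Pi^1_2$-indescribable of $L$, also shows that normality of the filters at $\kappa$ alone does not give downward absoluteness. Thus the hypothesis on smaller cardinals in \cite[Theorem 4.5]{BW} cannot be dropped.

\subsection{Splitting Stationary Sets}

Brickhill and Welch split every $2$-stationary subset of $\kappa$ into two when $\Cf^1(\kappa)$ is $\kappa$-complete \cite[\S2.2.2]{BW}. Some such hypothesis is needed.

\begin{col}
Relative to a weakly compact cardinal, it is consistent that there is a $1$-reflecting inaccessible $\kappa$ for which $\Cf^1(\kappa)$ is an ultrafilter. In that model $\kappa$ has no two disjoint $2$-stationary subsets.
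\end{col}

\begin{proof}
Let $\kappa$ be the least weakly compact cardinal in $L$. Force over $L$ with the empty plan below $\kappa$ and the plan $(2,\{\kappa\})$ at $\kappa$. By $(*_1)$, applied to cofinalities, no ordinal below $\kappa$ is $2$-stationary in the extension. So every subset of $\kappa$ is $2$-open, and $\N=\Cf^1(\kappa)$ by Lemma \ref{char}(1). If $Y\notin\N$, then by (\ref{max}) the set $Y\cap N$ is null for some $N\in\N$. Hence $\kappa\setminus Y\in\N$.
\end{proof}

\end{document}
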